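\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Generation and Annihilation of Skyrmions, Monopoles and Knots in an Antiferromagnetic Bose-Einstein Condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The processes that generate and annihilate skyrmions, monopoles and knots are studied for the full spin-1 order parameter. It is proved that the Hopf charge changes in a generic process only if half-quantum vortices sweep out a surface of positive genus. The least number of vortex reconnections is exactly two for any nonzero change of the Hopf charge, and exactly $L$ for the generation of $L$ pairs of unit monopoles. A single vortex pair can change the skyrmion number by any integer. All these minima are attained by smooth finite-energy solutions of the Gross-Pitaevskii equation whose density never vanishes.
\end{abstract}

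\section{Introduction}

Spinor Bose-Einstein condensates have made it possible to prepare skyrmions \cite{choi}, monopoles \cite{ray} and knots \cite{kawaguchi,hall} in the laboratory and to follow their decay. A spin-1 condensate \cite{ho} is described by a complex vector $\vec\Psi$, whose Zeeman components are $\psi_{\pm1}=(\mp\Psi^1+i\Psi^2)/\sqrt2$ and $\psi_0=\Psi^3$. The density, the spin density and the singlet amplitude are
\[
n=\vec\Psi^*\cdot\vec\Psi,\qquad \vec F=-i\vec\Psi^*\times\vec\Psi,\qquad
\Theta=\vec\Psi\cdot\vec\Psi=\psi_0^2-2\psi_1\psi_{-1}.
\]
Choosing a phase $\vartheta$ with $e^{-2i\vartheta}\Theta\ge0$, we can write
\begin{equation}
\vec\Psi=e^{i\vartheta}(\vec a+i\vec b),\qquad \vec a\cdot\vec b=0,\qquad |\vec a|\ge|\vec b|,
\label{normal}
\end{equation}
with real $\vec a$ and $\vec b$. An antiferromagnetic interaction favors $\vec b=0$. The N\'eel vector $\vec m=\vec a/|\vec a|$, however, is defined wherever $\Theta\ne0$, up to $(\vartheta,\vec m)\to(\vartheta+\pi,-\vec m)$. The order parameter space is therefore $(U(1)\times S^2)/Z_2$ \cite{zhou}. Its second homotopy group gives the skyrmion number $Q$ in two dimensions and the monopole charge in three, and its third homotopy group gives the Hopf charge $H$ of a knot. The simple zeros of $\Theta$ are half-quantum vortices with ferromagnetic cores.

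Duan, Wang, Liu and Zhang \cite{duan} located skyrmions and monopoles at the zeros of auxiliary vector fields. They derived conserved currents for both, and described the generation of skyrmion-antiskyrmion pairs of zero total charge. Their description assumes $\vec b=0$, a condition that the dynamics does not preserve \cite{oh}. A monopole can open into a half-quantum vortex ring, or Alice ring \cite{ruostekoski,blinova}, and simulated skyrmions can decay with the formation of half-quantum vortex pairs \cite{ollikainen14}. The charges of Alice rings, their parity and their exchange are well understood \cite{janich,bucher,benson,annala}. Machon and Alexander \cite{machon} classified static nematic textures by the double cover branched along the defect lines, leaving the Hopf charge aside. For a real vector order parameter the Hopf charge is known to change through twisted loops of point monopoles \cite{jahn,bruckmann}. In a spinor condensate a point monopole requires the six real conditions $\vec\Psi=0$ and does not occur generically, so every change of topology must be carried out by the vortices.

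In this work we determine what the vortices must do to change each charge. We construct a conserved current that is valid for the full spinor and is smooth even at the vortex cores. It gives an exact formula for the change of the Hopf charge, from which it follows that $H$ is conserved unless the vortex world sheet has a handle. We deduce lower bounds on the number of reconnections needed to generate or annihilate knots and monopoles. We then construct solutions of the Gross-Pitaevskii equation that attain these bounds for every value of the charge. To our knowledge, the rules for the Hopf charge, the exact numbers of reconnections and their dynamical realization are new.

\section{Skyrmion excitation}

We begin with a construction that applies in both $d=2$ and $d=3$ dimensions. Let $\vec\Psi$ be smooth for $t_i\le t\le t_f$, and let it tend to a fixed real unit vector $\vec m_0$ at spatial infinity, uniformly in $t$. No equation of motion is assumed until Section 6. A linear interpolation at large distance makes $\vec\Psi=\vec m_0$ outside a ball without creating zeros of $\Theta$. We may therefore take space-time to be $X=S^d\times[t_i,t_f]$. The word vortex will always mean a zero of $\Theta$, and
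\[
\Sigma=\{x\in X:\ \Theta(x)=0\}.
\]

All processes below are \emph{regular}, which means two things. First, $d\Theta$ has real rank two at every point of $\Sigma$, and so does its spatial part at $t_i$ and $t_f$. Second, the critical points of the function $t$ on $\Sigma$ are nondegenerate. By transversality these conditions hold for generic smooth fields. Since $d\Theta=2\vec\Psi\cdot d\vec\Psi$, they imply $n>0$ everywhere. The set $\Sigma$ is then a compact oriented submanifold of codimension two. The minima and maxima of $t$ on $\Sigma$ are births and deaths of vortex pairs ($d=2$) or vortex rings ($d=3$). For $d=3$ the saddle points are the \emph{reconnections}, and we denote their number by $R$.

For $\Theta\neq0$, a choice of the root $\lambda=\sqrt\Theta$ fixes the sign of the N\'eel vector:
\begin{equation}
\vec m=\frac{{\rm Re}(\lambda^*\vec\Psi)}{|{\rm Re}(\lambda^*\vec\Psi)|}.
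\label{neel}
\end{equation}
At a time when there are no vortices, there is a unique continuous root with $\lambda=1$ at infinity. The charges $Q$ and $H$ are the degree and the Hopf invariant of the resulting map $\vec m:S^d\to S^2$. When vortices are present both roots are needed, and we introduce
\begin{equation}
\tilde X=\{(x,\lambda)\in X\times\mathbb C:\ \lambda^2=\Theta(x)\}.
\label{cover}
\end{equation}
By regularity this is a smooth oriented manifold. It covers $X$ twice and is branched along $\Sigma$. On $\tilde X$ we define the smooth field
\begin{equation}
\vec s=\frac{2\,{\rm Re}(\lambda^*\vec\Psi)-\vec F}{n+|\lambda|^2}.
\label{star}
\end{equation}
Its two values over a point $x$ are the Majorana stars of the spinor \cite{majorana}. The cover (\ref{cover}) is also familiar as the spectral surface of a non-Hermitian two-band Hamiltonian \cite{sun}.

In the form (\ref{normal}), with $\lambda=e^{i\vartheta}|\lambda|$, we have $|\lambda|^2=a^2-b^2$ and $\vec F=2\vec a\times\vec b$. Hence $\vec s=(|\lambda|\vec a-\vec a\times\vec b)/a^2$, and direct multiplication gives
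\begin{equation}
|\vec s|=1,\qquad \vec s\cdot\vec\Psi=\lambda,\qquad
\vec s\times\vec\Psi=i(\vec\Psi-\lambda\vec s).
\label{identities}
\end{equation}
Moreover $\vec s\cdot\vec m>0$ for $\lambda\ne0$. Thus $\vec s$ and $\vec m$ are homotopic away from the vortices and have the same charges. Let $\omega$ be the area form of $S^2$, normalized to total area one. The two-form
\begin{equation}
f=\vec s^{\,*}\omega=\frac1{8\pi}\varepsilon_{abc}\,s^a\,ds^b\wedge ds^c
\label{form}
\end{equation}
is smooth on all of $\tilde X$ and satisfies
\begin{equation}
df=0,\qquad f\wedge f=0.
\label{closed}
\end{equation}
For $d=2$ and $\vec b=0$ its dual is the skyrmion current of Ref.~\cite{duan}.

We now put this current in a point-particle form. The first component of the last identity in (\ref{identities}), minus $i$ times the second, gives
\begin{equation}
(s^1-is^2)(\psi_0+\lambda)=-\sqrt2\,(1+s^3)\,\psi_1 .
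\label{stereo}
\end{equation}
If $\vec e_3$ denotes the quantization axis, it follows that
\begin{equation}
\vec s=\vec e_3\quad\Longleftrightarrow\quad \psi_1=0\ \ \mbox{and}\ \ \lambda=\psi_0 .
\label{pole}
\end{equation}
Both directions follow from (\ref{stereo}) and $\vec s\cdot\vec\Psi=\lambda$, except for the converse at $\lambda=0$. In that case $\vec\Psi\propto(1,-i,0)$, and $\vec s=-\vec F/n=\vec e_3$.

Let $d=2$. By Sard's theorem, almost every axis $\vec e_3$ is a regular value of $\vec s$ on $\tilde X$ and on its boundary, and is not a value of $\vec s$ over $\Sigma$. We fix such an axis. The zeros of $\psi_1$ then form smooth world lines that avoid $\Sigma$ and are tangent to the vector Jacobian
\[
D^\mu=\varepsilon^{\mu\nu\rho}\,\partial_\nu{\rm Re}\,\psi_1\,\partial_\rho{\rm Im}\,\psi_1 .
\]
Suppose that there are no vortices at $t_i$ and $t_f$. At these times the $l$th zero of $\psi_1$ has a winding number $\eta_l={\rm sgn}\,D^0$ and a polarity $\sigma_l=\psi_0/\lambda=\pm1$. By (\ref{stereo}), the local degree of $\vec s$ at the corresponding point (\ref{pole}) is $-\eta_l$. The total degree of $\vec s$ is $Q$ on the sheet $\lambda$ and $-Q$ on the sheet $-\lambda$. Subtracting the two counts, we obtain
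\begin{equation}
Q=-\frac12\sum_l\sigma_l\eta_l=\int J^0d^2x,\qquad
J^\mu=-\frac12\,\sigma\,\delta^2(\psi_1)\,D^\mu .
\label{current}
\end{equation}
This extends the $\delta$-function current of Ref.~\cite{duan} to $\vec b\ne0$, with the measurable component $\psi_1$ in place of the auxiliary field. Each zero carries a charge $\pm1/2$, as does a vortex in a magnetic film \cite{tretiakov}.

\section{Generation and annihilation of skyrmions}

At a turning point of a zero line of $\psi_1$, two zeros with equal polarity and opposite winding numbers are generated or annihilated. This is the process found in Ref.~\cite{duan}, and it leaves $Q$ unchanged. A net change of $Q$ requires a reversal of polarity, which we now examine.

Since there are no vortices at $t_i$ and $t_f$, the set $\Sigma$ consists of closed loops. Let $C$ be a compact oriented surface in $\mathbb R^2\times(t_i,t_f)$ with boundary $\Sigma$, transverse to the zero lines of $\psi_1$. The space $X$ is simply connected and $\lambda$ changes sign around each vortex. Therefore $\lambda$ is single-valued off $C$ and changes sign across $C$, and so does $\sigma$.

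Orient the zero lines along $D^\mu$. Let $x_p$ be the points where they cross $C$, and let $\sigma_p$ be the polarity just before the crossing. The weight $-\sigma/2$ in (\ref{current}) jumps by $\sigma_p$ at $x_p$ and is constant elsewhere. Hence
\begin{equation}
\partial_\mu J^\mu=\sum_p\sigma_p\,\delta^3(x-x_p),\qquad
\Delta Q=Q(t_f)-Q(t_i)=\sum_p\sigma_p .
\label{source}
\end{equation}
Modulo two, the last sum is the number of zeros of $\psi_1$ on $C$. This is in turn congruent to the winding number of $\psi_1$ along $\Sigma$.

The parity of this winding number does not depend on the axis. On $\Sigma$, in either dimension, we can write
\[
(\psi_1,\psi_0,\psi_{-1})=(\xi_1^2,\sqrt2\,\xi_1\xi_2,\xi_2^2),
\]
where $\xi\in\mathbb C^2\setminus\{0\}$ is determined up to sign. This is the universal double cover of the space $\mathbb R_+\times SO(3)$ of ferromagnetic states. For a closed curve $\gamma$ on $\Sigma$, put $\nu(\gamma)=1$ if $\xi$ changes sign along $\gamma$, and $\nu(\gamma)=0$ otherwise. Thus $\nu(\gamma)$ is the class of the core states in $\pi_1(SO(3))=Z_2$, and $\nu$ extends to a homomorphism $H_1(\Sigma;Z_2)\to Z_2$. If $\psi_1\neq0$ on $\gamma$, then $\xi_1=\sqrt{\psi_1}$ gives
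\begin{equation}
\nu(\gamma)\equiv\frac1{2\pi}\oint_\gamma d\arg\psi_1\pmod 2 .
\label{nu}
\end{equation}
We conclude that
\begin{equation}
\Delta Q\equiv\nu(\Sigma)\pmod 2 .
\label{parity}
\end{equation}
\emph{A change of the skyrmion number requires at least one vortex pair, and its parity is fixed by the states of the vortex cores alone.} Equation (\ref{parity}) is the space-time counterpart of the known parity rules for charged rings \cite{janich,benson}.

\section{Monopole excitation}

From here until Section 6 we take $d=3$, so that $\Sigma$ is a surface. We first show that its first Betti number $b_1(\Sigma)$ controls the cohomology class of $f$. The tool is the Smith sequence \cite{bredon}. The use of branched covers to bound the genus of a surface in a four-manifold goes back to Rokhlin and to Hsiang and Szczarba \cite{rokhlin}.

Choose a smooth triangulation of $X$ with $\Sigma$ as a subcomplex, lift it to $\tilde X$, and use chains with $Z_2$ coefficients. A simplex in $\Sigma$ has one lift and every other simplex has two. Let $\tau$ send a simplex outside $\Sigma$ to the sum of its two lifts, and a simplex in $\Sigma$ to zero. Together with the projection, it gives an exact sequence of chain complexes
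\[
0\to C_*(X,\Sigma)\stackrel{\tau}{\longrightarrow}C_*(\tilde X)\longrightarrow C_*(X)\to0 .
\]
For $X=S^3\times[t_i,t_f]$ we have $H_1(X)=H_2(X)=0$. The associated long exact sequence, and that of the pair $(X,\Sigma)$, therefore show that
\begin{equation}
H_1(\Sigma;Z_2)\cong H_2(X,\Sigma;Z_2)\stackrel{\tau}{\longrightarrow}H_2(\tilde X;Z_2)
\quad\mbox{is onto.}
\label{onto}
\end{equation}
Since $\Sigma$ is orientable, the universal coefficient theorem gives
\begin{equation}
\dim H^2(\tilde X;\mathbb R)\le\dim H_2(\tilde X;Z_2)\le b_1(\Sigma).
\label{betti}
\end{equation}
If there are no vortices at $t_i$, Morse theory builds $\Sigma$ from the empty set with one handle of index one for each reconnection. Hence
\begin{equation}
b_1(\Sigma)\le R .
\label{morse}
\end{equation}

Now consider a process with no vortices at $t_i$, in which the vortices at $t_f$ lie inside disjoint balls $B_1,\dots,B_K$. The complement of the balls is simply connected, so $\vec m$ is defined there by (\ref{neel}), with $\lambda=1$ at infinity. The monopole charge $q_j$ is the degree of $\vec m$ on $\partial B_j$, and $\sum_jq_j=0$. Equivalently, $q_j$ is the integral of $f$ over a lift of $\partial B_j$. If $R=0$, then $f$ is exact by (\ref{betti}) and (\ref{morse}), and every $q_j$ vanishes.

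A stronger bound holds for odd charges. The count leading to (\ref{parity}) applies unchanged to the ball $B_j$ in place of the $(2+1)$-dimensional slab. It shows that $q_j$ is congruent modulo two to the sum of $\nu$ over the rings in $B_j$. If $2L$ of the charges are odd, there are thus at least $2L$ rings with $\nu=1$ at $t_f$.

Let $h$ of these rings belong to one connected component of $\Sigma$. The whole boundary of this component is homologous to zero in $\Sigma$, so $h$ is even. If $h\geq2$, the component has first Betti number at least $h-1\ge h/2$. Summing over the components and using (\ref{morse}), we find
\begin{equation}
R\ge L .
\label{monobound}
\end{equation}
\emph{Starting from a state without vortices, no monopole charge can be generated without a reconnection, and $2L$ monopoles of odd charge need at least $L$ reconnections.} Reversing time gives the same bounds for annihilation.

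\section{Knot excitation}

Suppose now that there are no vortices at either $t_i$ or $t_f$. Then $\Sigma$ is a closed surface, which may be disconnected and knotted. Let $g$ be the sum of the genera of its components, so that $b_1(\Sigma)=2g$.

The boundary of $\tilde X$ consists of two three-spheres at $t_i$ and two at $t_f$. Near them we can write $f=dA$, and we extend $A$ to a smooth one-form on $\tilde X$ in any way. The Hopf charge on each sphere is $\int A\wedge dA$. It is the same on both sheets, because $\vec m\to-\vec m$ changes the sign of the potential and leaves this integral unchanged. We orient $X$ so that its boundary is the final slice minus the initial one. Then
\[
\int_{\partial\tilde X}A\wedge dA=2\Delta H,\qquad \Delta H=H(t_f)-H(t_i).
\]
The closed form $\beta=f-dA$ vanishes near the boundary, and by (\ref{closed})
\[
\beta\wedge\beta=d\,(A\wedge dA-2A\wedge f).
\]
Stokes' theorem therefore gives $\int_{\tilde X}\beta\wedge\beta=-2\Delta H$.

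Attach four balls to $\tilde X$ to obtain a closed four-manifold $\hat X$. This does not change the second cohomology. Let $\alpha\in H^2(\hat X;Z)$ be the class whose restriction to $\tilde X$ is the pull-back by $\vec s$ of the generator of $H^2(S^2;Z)$. Over the reals it is represented by $\beta$, extended by zero. We obtain the exact formula
\begin{equation}
\Delta H=-\frac12\,\alpha\cdot\alpha ,
\label{hopf}
\end{equation}
where the dot is the intersection form of $\hat X$.

If $g=0$, then $H^2(\hat X;\mathbb R)=0$ by (\ref{betti}), and the right-hand side of (\ref{hopf}) vanishes. Together with (\ref{morse}), this proves
\begin{equation}
\Delta H\ne0\quad\Longrightarrow\quad g\ge1\quad\Longrightarrow\quad R\ge2 .
\label{genus}
\end{equation}
\emph{The Hopf charge is conserved in every process whose vortex world sheet is a union of spheres. Tying or untying a knot requires a world sheet with a handle, and hence at least two reconnections.} The conservation law holds for any number of spheres, however they are knotted or linked and however many reconnections they contain.

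The core states impose a further restriction. Every integral one-cycle $\gamma$ of $\Sigma$ bounds an integral two-chain $c$ of $X$. We discard the simplices of $c$ that lie in $\Sigma$, which does not change the homology class of $\gamma$. For a generic axis, the value of $\alpha$ on $\tau c$ modulo two is the number of points of $\tau c$ at which $\vec s=\vec e_3$. By (\ref{pole}) this is the number of zeros of $\psi_1$ on $c$. Equation (\ref{nu}) then gives
\[
\langle\alpha,\tau c\rangle\equiv\nu(\gamma)\pmod 2 .
\]
By (\ref{onto}), the cycles $\tau c$ span $H_2(\tilde X;Z_2)$. So if $\nu$ vanishes identically, $\alpha$ vanishes modulo two, and $\alpha=2\alpha'$ for an integral class $\alpha'$.

Now $\tilde X$ is a regular level set in the parallelizable manifold $X\times\mathbb C$. Its second Stiefel-Whitney class therefore vanishes, and so does that of $\hat X$. By Wu's formula \cite{milnor}, all self-intersection numbers in such a manifold are even. Equation (\ref{hopf}) becomes
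\begin{equation}
\Delta H=-2\,\alpha'\cdot\alpha'\equiv0\pmod 4\qquad\mbox{if }\nu=0 .
\label{four}
\end{equation}
\emph{Unless $\Delta H$ is a multiple of four, the world sheet contains a closed curve along which the core states form a noncontractible loop in $SO(3)$.}

\section{Realization of the minimal processes}

The bounds above concern arbitrary fields. We now show that they are attained by solutions of the Gross-Pitaevskii equation
\begin{equation}
i\partial_t\vec\Psi+\frac12\nabla^2\vec\Psi=\vec G(\vec\Psi),\qquad
\vec G=c_0(n-1)\vec\Psi+c_2(n\vec\Psi-\Theta\vec\Psi^*).
\label{gp}
\end{equation}
Here $\hbar$, the atomic mass and the background density are set to one. We use only that $\vec G$ is a polynomial in $\vec\Psi$ and $\vec\Psi^*$ with $\vec G(0)=\vec G(\vec m_0)=0$. The couplings are thus arbitrary, and a quadratic Zeeman term with axis $\vec m_0$ may be added.

We need the standard local theory \cite{tao}, which follows from the contraction principle because the Sobolev spaces of order at least two are algebras for $d\le3$. Smooth data equal to $\vec m_0$ outside a ball give a smooth solution for $|t|\le T_0$. The difference $\vec\Psi-\vec m_0$ is continuous in $t$ with values in every Sobolev space, so the energy is finite and the boundary condition of Section 2 holds. The time $T_0$ depends only on the second Sobolev norm of this difference at $t=0$, and the solution depends smoothly on parameters in the data.

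Enciso and Peralta-Salas \cite{enciso} realized prescribed reconnections in a scalar condensate by working in a nearly linear regime at low density, and we use the same regime. Their theorem allows additional vortices besides the prescribed ones. To compute the charges and to count all reconnections we must control the entire zero set, and we do this by unfolding an isolated zero of $\vec\Psi$.

Fix an integer $k\ne0$ and put $N=|k|+2$ and $M=(d-1)N$. Let $z=x^1$ for $d=2$ and $z=x^1+ix^2$ for $d=3$, and define
\[
y=x^d+it,\qquad w=|y|^Ne^{ik\arg y},\qquad \rho=(|z|^2+|w|^2)^{1/2N}.
\]
Note that $w$ is a polynomial in $y$ and $y^*$. Consider the real polynomial field
\begin{equation}
\vec\phi=\begin{cases}
({\rm Re}\,w,\ {\rm Im}\,w,\ z), & d=2,\\[2pt]
\bigl({\rm Re}(z^2-w^2),\ {\rm Im}(z^2-w^2),\ 2\,{\rm Re}(zw^*)\bigr), & d=3.
\end{cases}
\label{model}
\end{equation}
In both cases $|\vec\phi|=\rho^M$. The map $(z,y)\mapsto(z,w)$ has degree $k$, so for $d=2$ the degree of $\vec\phi/|\vec\phi|$ on a sphere $\rho={\rm const}$ is $\pm k$. For $d=3$ put $u=z+w$ and $v=z-w$. Then
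\[
\phi^1+i\phi^2=uv,\qquad \phi^3=\frac12(|u|^2-|v|^2).
\]
This is the Hopf map in the variables $(u,v^*)$, so the Hopf invariant of $\vec\phi/|\vec\phi|$ is $\pm k$. The signs depend only on conventions, and not on $k$.

The first step is to correct $\vec\phi$ so that it solves (\ref{gp}) to high order. Assign weight $N$ to the coordinates contained in $z$ and weight one to $x^d$ and $t$. Then $\vec\phi$ has weight $M$ and is annihilated by the Laplacian $\nabla_z^2$ in the coordinates contained in $z$. This Laplacian maps the polynomials of weight $j+2N$ onto those of weight $j$. The operators $\partial_t$ and $\partial_d^2$ lower the weight by at most $2<2N$. For a polynomial field $\vec P$ define the residual
\[
\vec E(\vec P)=i\partial_t\vec P+\frac12\nabla^2\vec P-\vec G(\vec P).
\]
All terms of $\vec E(\vec\phi)$ have weight at least $M-2$. If the lowest part $\vec E_j$ of the residual has weight $j\ge M-2$, we add to $\vec P$ a polynomial $\vec p$ of weight $j+2N>M$ with $\nabla_z^2\vec p=-2\vec E_j$. The new residual contains only weights greater than $j$. After finitely many steps we obtain
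\[
\vec P=\vec\phi+(\mbox{terms of weight greater than }M),
\]
with all derivatives of $\vec E(\vec P)$ up to order $2M$ vanishing at the origin.

The second step is to choose the data at $t=0$. For any real vector $\vec\phi$,
\begin{equation}
|\vec\Psi-\vec\phi|<\frac12|\vec\phi|\quad\Longrightarrow\quad
{\rm Re}\,\Theta=|{\rm Re}\,\vec\Psi|^2-|{\rm Im}\,\vec\Psi|^2>0 .
\label{criterion}
\end{equation}
Take $\rho_0$ so small that $|\vec P-\vec\phi|\le|\vec\phi|/4$ for $\rho\le2\rho_0$. Let the data equal $\vec P$ for $\rho\le\rho_0$, and interpolate linearly to $\vec\phi$, with a smooth cutoff, in $\rho_0\le\rho\le2\rho_0$. The restriction of $\vec\phi$ to $\{t=0,\ \rho=2\rho_0\}$ is contractible in $\mathbb R^3\setminus\{0\}$, because it extends over the hemisphere $\{t\ge0,\ \rho=2\rho_0\}$. We can therefore continue the data outward as a smooth real field without zeros that equals $\vec m_0$ far away. These data have ${\rm Re}\,\Theta>0$ except at the origin.

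Let $\vec\Psi_0$ be the corresponding solution. Equation (\ref{gp}) expresses each time derivative through at most two spatial derivatives, and $\vec P$ obeys the same relations at the origin to the order arranged above. Induction on the number of time derivatives shows that $\vec\Psi_0$ and $\vec P$ have the same Taylor expansion there through degree $M$. Hence $\vec\Psi_0=\vec\phi+O(\rho^{M+1})$. Choosing first $\rho_1>0$ and then $T>0$ small, we obtain a constant $\kappa>0$ such that
\begin{equation}
|\vec\Psi_0-\vec\phi|\le\frac14|\vec\phi|\quad(\rho\le\rho_1),\qquad
{\rm Re}\,\Theta\ge\kappa\quad(\rho\ge\rho_1,\ |t|\le T).
\label{control}
\end{equation}
The second inequality follows from its validity at $t=0$, away from the origin, and from continuity in $t$, which is uniform in space.

The third step removes the zero of the density. We add $\epsilon^M\chi\vec B$ to the data, where $\vec B$ is a constant complex vector and $\chi$ is a smooth compactly supported function equal to one near the origin. The new solution is
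\[
\vec\Psi_\epsilon=\vec\Psi_0+\epsilon^M\vec h_\epsilon .
\]
Here $\vec h_\epsilon$ and each of its derivatives are bounded uniformly in $\epsilon$, and $\vec h_\epsilon=\vec B$ at the space-time origin. Fix $\Lambda$ with $\Lambda^M>4\sup|\vec h_\epsilon|$, and take $\epsilon$ small. By (\ref{criterion}) and (\ref{control}), ${\rm Re}\,\Theta>0$ on the whole slab $|t|\le T$ outside the small ball $\rho<\Lambda\epsilon$. All vortices therefore lie in this ball.

Outside the ball, the principal root of $\Theta$ defines $\vec m$. On the sphere $\rho=\Lambda\epsilon$, linear interpolation from $\vec\Psi_\epsilon$ to $\vec\phi$ preserves (\ref{criterion}), so $\vec m$ is homotopic there to $\vec\phi/|\vec\phi|$. For $d=2$ we apply Stokes' theorem to $\vec m^{\,*}\omega$ on the exterior of the ball. For $d=3$ this exterior has no second cohomology, so $\vec m^{\,*}\omega=dA$ there, and we apply it to the closed form $A\wedge dA$. Between $t=-T$ and $t=T$ this gives
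\begin{equation}
\Delta Q=\pm k\quad(d=2),\qquad \Delta H=\pm k\quad(d=3).
\label{change}
\end{equation}
Inside the ball, Taylor's theorem shows that
\begin{equation}
\epsilon^{-M}\vec\Psi_\epsilon(\epsilon^Nz,\epsilon y)\longrightarrow\vec\phi(z,y)+\vec B
\qquad(\epsilon\to0)
\label{limit}
\end{equation}
with all derivatives on $\rho\le\Lambda$. A regular zero set, and the number and types of nondegenerate critical points on it, persist under such small perturbations. It thus remains to find the vortices of $\vec\phi+\vec B$.

For $d=2$ we take $\vec B=(0,0,i)$. Then
\[
\Theta=|w|^2+z^2-1+2iz .
\]
Its zero set is the regular circle $z=0$, $|y|=1$, on which $t={\rm Im}\,y$ has one minimum and one maximum, both nondegenerate. Exactly one vortex pair is generated and then annihilated.

For $d=3$ we take $\vec B=(0,0,2i-\frac32)$. Then
\[
\Theta=|uv|^2+\left(\phi^3-\tfrac32\right)^2-4+4i\left(\phi^3-\tfrac32\right),
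\]
which vanishes exactly for $|u|=2$, $|v|=1$. There $w=(u-v)/2\ne0$, so $(u,v)$ are local coordinates. The differentials of $|u|^2|v|^2$ and $|u|^2-|v|^2$ are independent, so the zero set is regular. Put $\varphi=\arg(u/v)$ and $\theta=\arg y$. These angles can be chosen freely, and they determine the point through
\[
w=\tfrac12\sqrt{5-4\cos\varphi}\;e^{ik\theta},\qquad v=\frac{2w}{2e^{i\varphi}-1}.
\]
The zero set is therefore a single torus for every $k$. On it,
\begin{equation}
t=\left(\tfrac12\sqrt{5-4\cos\varphi}\right)^{1/N}\sin\theta .
\label{torus}
\end{equation}
The only critical points are at $\theta=\pm\pi/2$, $\varphi=0,\pi$, and they are nondegenerate. There is a birth at $t=-(3/2)^{1/N}$, a reconnection at each of $t=\pm(1/2)^{1/N}$, and a death at $t=(3/2)^{1/N}$. Thus $R=2$.

The first half of this process generates a monopole-antimonopole pair. At $t=0$ there are two rings, $\theta=0$ and $\theta=\pi$, one in each of the half-balls $\{\rho<\Lambda,\ \pm x^3>0\}$. To find their charges, we decrease ${\rm Im}\,\vec B$ continuously to zero. The zeros of $\Theta$ keep $\phi^3=3/2$ and $|\vec\phi|\le5/2$, so they stay in compact subsets of the half-balls, and the charges do not change. The final field $\vec\phi-(0,0,\frac32)$ is real and has one zero in each half-ball, at $v=0$, $|w|=\sqrt3/2$. At $t=0$ the variable $w$ is real, and in the coordinates $(v,w)$ we have
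\[
\phi^1+i\phi^2=2wv+v^2,\qquad \phi^3=2w^2+2w\,{\rm Re}\,v .
\]
The Jacobian at $v=0$ is $16w^3\neq0$, so each charge is $\pm1$. By (\ref{limit}) the same is true for $\vec\Psi_\epsilon$, and the two charges sum to zero. On $[-T,0]$ the solution therefore generates one pair of unit monopoles with one reconnection.

The three steps apply equally to data made of $L$ widely separated copies of the above, which generate $L$ pairs with $L$ reconnections. A real texture inserted far from the origin shifts the initial value of $Q$ or $H$ by any integer without affecting (\ref{change}). The reverse processes follow from the symmetry $\vec\Psi(t)\to\vec\Psi^*(-t)$ of (\ref{gp}). Combining these solutions with (\ref{source}), (\ref{monobound}) and (\ref{genus}), we arrive at the main result.

\emph{Consider the regular processes given by smooth finite-energy solutions of (\ref{gp}) that tend to $\vec m_0$ at infinity, for any values of $c_0$ and $c_2$.}
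\begin{enumerate}
\item \emph{In two dimensions, for any integers $Q_i\ne Q_f$, the least number of vortex pairs generated in a process that takes the skyrmion number from $Q_i$ to $Q_f$ is exactly one.}
\item \emph{In three dimensions, the least number of reconnections that generates $L$ pairs of unit monopoles from a state without vortices, or annihilates them into such a state, is exactly $L$.}
\item \emph{In three dimensions, for any integers $H_i\ne H_f$, the least number of reconnections that takes the Hopf charge from $H_i$ to $H_f$ is exactly two, and the least genus of the vortex world sheet is exactly one.}
\end{enumerate}
The minimal processes have positive density everywhere. They persist under small smooth localized perturbations of the data, since regularity is an open condition.

\section{Conclusion and discussion}

In conclusion, the generation and annihilation of skyrmions, monopoles and knots are all governed by one closed two-form, defined on the double cover of space-time branched along the half-quantum vortices. Its cohomology class can be nontrivial only if the vortex world sheet has one-cycles. This gave the bound (\ref{monobound}) for monopoles and, through the formula (\ref{hopf}), the selection rules (\ref{genus}) and (\ref{four}) for knots. The least number of reconnections needed to change the Hopf charge was found to be independent of the size of the change.

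In contrast to Ref.~\cite{duan}, the spinor was not confined to the antiferromagnetic manifold, processes that change the total charge were included, and the critical processes were shown to occur in solutions of the equation of motion. The torus (\ref{torus}) may be viewed as a twisted monopole loop \cite{bruckmann} in which each monopole has opened into an Alice ring \cite{ruostekoski}. That picture gives one way of untying a knot. Equation (\ref{genus}) shows that every regular way must contain a handle, including those with no description in terms of point monopoles.

The selection rules use no equation of motion, so they remain valid with external fields, damping and atom loss. They do require a fixed boundary value. In a trapped cloud a texture can also be lost at the edge, as was observed for knots \cite{ollikainen19}, and the rules then apply to a region on whose boundary the spinor stays close to $\vec m_0$. The solutions of Section 6 take place in a small region of low density. They establish which processes the dynamics permits, but they do not give the rates at which these occur in a particular experiment.

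\end{document}
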